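\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{ConQuestion}[Theorem]{Concluding Question}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\grass}{\mathfrak{Grass}^T_d}
\newcommand{\Aut}{\mathrm{Aut}_\Lambda(P)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Orbit closures and linear systems of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finitely generated projective module over a finite dimensional algebra
$\Lambda$, and let $C$ be a submodule of its radical. Bleher, Chinburg and
Huisgen-Zimmermann bounded the geometry of the closure of the $\Aut$-orbit of $C$ when
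this orbit is a surface and $P$ is indecomposable. We give a short proof of their
theorem from Cramer's rule, one self-intersection number, and the fact that a plane
cubic has at most three components. The proof applies to every $P$, and both constants
in the theorem can be taken to be $(\dim C)^2$, over any algebraically closed field.
We also bound the Euler characteristics of orbit closures of arbitrary dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $k$ is an algebraically closed field and $\Lambda$ is a basic $k$-algebra
of finite dimension, with radical $J$. One way to organize the $\Lambda$-modules of a
given dimension $d$ is by degeneration: $M$ degenerates to $M'$ if, in the affine
scheme of $d$-dimensional modules, $M'$ lies in the closure of the
$\mathrm{GL}_d$-orbit of $M$.

Degenerations which preserve the top $T=M/JM$ have a projective description, due to
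Bongartz and Huisgen-Zimmermann \cite{BH,HZ1,HZ2}. Write $M=P/C$, where $P$ is a
projective cover of $T$. The submodules of $JP$ of codimension $d$ in $P$ form a
projective scheme $\grass$ with an action of $\Aut$. The degenerations of $M$ with top
$T$ are then the modules $P/C'$ with $C'$ in $\overline{\Aut.C}$.

Bleher, Chinburg and Huisgen-Zimmermann \cite{BCH} asked how complicated this
projective variety can be. Their Question 1.1 is the following.

\begin{Question}
\label{qu:Euler}
Given $k$, $\dim_k(C)$ and $\dim \Aut.C$, is there a bound for the Euler
characteristic of $\overline{\Aut.C}$?
\end{Question}

Their main theorem treats simple $T$ and two-dimensional orbits. It says that the
minimal desingularization of the orbit closure arises from one of boundedly many
relatively minimal surfaces by boundedly many monoidal transformations, with
unspecified bounds depending on $k$ and $\dim_k(C)$. Our purpose is to give a short
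proof of that theorem, in the following stronger form (see also Theorem
\ref{thm:main}).

\begin{Theorem}
\label{thm:mainintro}
Let $T$ be arbitrary, let $r=\dim_k(C)$, and assume that $\dim\Aut.C=2$. Then fewer
than $r^2$ monoidal transformations suffice to produce the minimal desingularization of
$\overline{\Aut.C}$ from $\PP^2_k$ or from a Hirzebruch surface $X_n$ with
$0\le n<r^2$, $n\ne1$.
\end{Theorem}

The proof has two consequences for Euler characteristics. The first is an explicit form
of \cite[Cor.~1.3]{BCH}, and the second answers Question \ref{qu:Euler} in general.

\begin{Corollary}
\label{cor:Euler}
Let $r=\dim_k(C)$ and $\mm=\dim\Aut.C$.
\begin{enumerate}
\item[(a)] If $T$ is simple and $\mm=2$, then $\chi(\overline{\Aut.C})\le r^2+2$.
\item[(b)] For all $T$ and $\mm$, the number $|\chi(\overline{\Aut.C})|$ is bounded by
a function of $r$ and $\mm$ alone.
\end{enumerate}
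\end{Corollary}

The variant of the main theorem of \cite{BCH} for affine planes in larger orbits is
recovered in Remark \ref{rem:planes}. In the last section we show that the optimal
bound for the number of monoidal transformations grows linearly with $r$.

We close the introduction by relating our argument to earlier work.

For simple $T$, Huisgen-Zimmermann showed that the orbit is an affine space
\cite[Prop.~2.9]{HZ1} and parametrized it by a linear family of endomorphisms of $P$
\cite[Lem.~4.1]{HZ2}. Our Step 1 uses a family of the same kind. We need only its
birationality, which we check directly for every $T$.

From \cite{BCH} we take the plan of resolving the parametrization in Pl\"ucker
coordinates and then comparing Picard ranks. The resolution is bounded there one
fundamental point at a time. This requires degree estimates for row reduction over a
valuation ring, a blow-up over a Grassmannian of ideals, Zariski's domination theorem
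on a generic fiber, and Noetherian induction. Our Step 2 replaces all of this by one
observation: the Pl\"ucker coordinates are forms of degree $r$ on $\PP^2_k$, so the
textbook proof of elimination of indeterminacy \cite[Thm.~II.7]{Beauville} already
counts the blow-ups. Step 3 is a computation with the canonical class of the sort
familiar from the theory of Cremona transformations. We claim no novelty for these two
steps as statements about surfaces.

Part (b) of the corollary, which plays no role in the proof of the theorem, also uses a
projection argument of Mumford \cite{Mumford} and Katz's bound for Betti numbers
\cite{Katz}.

\section{Preliminaries: notation and classical facts}
\label{sec:prelim}

The characteristic of $k$ is arbitrary. We fix a non-zero finite dimensional
semisimple module $T$, its projective cover $P$, and a point $C$ of $\grass$. Put
$$r=\dim_k(C),\qquad \mm=\dim\Aut.C,\qquad Y=\overline{\Aut.C},$$
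where $Y$ carries the reduced structure. The group $\Aut$ is open in the vector space
$A=\mathrm{End}_\Lambda(P)$, so $Y$ is irreducible. The stabilizer of $C$ is a
non-empty open subset of the subspace $B=\{a\in A\mid a(C)\subseteq C\}$. Hence
\begin{equation}
\label{eq:dim}
\dim Y=\mm=\dim_k(A/B).
\end{equation}
We view $Y$ as a closed subvariety of the Grassmannian $\mathcal{G}r(r,P)$ of
$r$-dimensional subspaces of $P$, and hence of $\PP(\bigwedge^rP)$.

We write $K_S$ for the canonical class of a smooth projective surface $S$, and $X_n$
for the ruled surface $\mathbf{P}(\mathcal{O}\oplus\mathcal{O}(-n))$ over $\PP^1_k$,
where $n\ge0$. Besides basic intersection theory, we use the following facts.

\begin{enumerate}
\item[(F1)] A birational morphism $f:S\to X$ of smooth projective surfaces which
contracts exactly $s$ irreducible curves is a composition of $s$ monoidal
transformations. The Picard rank of $S$ exceeds that of $X$ by $s$, and
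$K_S=f^*K_X+E_1+\cdots+E_s$, where $E_i$ is the total transform on $S$ of the $i$-th
exceptional curve \cite[V.3.2, V.3.3, V.5.4]{Hartshorne}.
\item[(F2)] Every smooth rational projective surface has a birational morphism to a
relatively minimal one. The relatively minimal ones are $\PP^2_k$ and the $X_n$ with
$n\ne1$ \cite[V.5.8, V.5.8.2, V.5.8.4]{Hartshorne}.
\item[(F3)] The surface $X_n$ has Picard rank $2$, and $-K_{X_n}\sim2\sigma+(n+2)F$,
where $\sigma$ is a section of self-intersection $-n$ and $F$ is any fiber of the
ruling \cite[V.2.3, V.2.10]{Hartshorne}.
\item[(F4)] An integral projective surface $Z$ has a minimal desingularization
$Z^\dagger\to Z$, namely that of its normalization. It is an isomorphism over the
smooth locus of $Z$, and every birational morphism from a smooth projective surface to
$Z$ factors through it \cite[Cor.~27.3]{Lipman}.
\end{enumerate}

\section{Orbit closures and linear systems}
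\label{sec:surfaces}

By (F2), the following result implies Theorem \ref{thm:mainintro}. It also gives
\cite[Thms.~1.2 and 3.1]{BCH}, with $n_0=c=r^2$.

\begin{Theorem}
\label{thm:main}
Assume that $\mm=2$. Then $Y$ is rational. If $\rho:Y^\dagger\to X$ is any birational
morphism to a relatively minimal smooth projective surface, then $X$ is one of
$$\PP^2_k,\qquad X_n\quad(0\le n<r^2,\ n\ne1),$$
and $\rho$ contracts fewer than $r^2$ irreducible curves.
\end{Theorem}

There are three steps. Step 1 parametrizes $Y$ by forms of degree $r$, Step 2 counts
the blow-ups which resolve the parametrization, and Step 3 bounds $n$ by the same
count.

\medskip

\noindent\textbf{Step 1:} \textit{For any $\mm$, there is a birational map
$\psi:\PP^{\mm}_k\dashrightarrow Y\subseteq\PP(\bigwedge^rP)$ given by forms of
degree $r$.}

\medskip

\noindent\textbf{Proof of Step 1:}
Let $a_0=\mathrm{id}_P$ and, using (\ref{eq:dim}), let $a_1,\dots,a_{\mm}$ be a basis
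of $A$ modulo $B$. Put $a(t)=t_0a_0+\cdots+t_{\mm}a_{\mm}$, and define
$\psi(t)=a(t)(C)$ wherever $a(t)$ is invertible. If $c_1,\dots,c_r$ is a basis of $C$,
then $\psi(t)$ has Pl\"ucker vector
$$a(t)(c_1)\wedge\cdots\wedge a(t)(c_r),$$
whose coordinates are forms of degree $r$ in $t$.

To invert $\psi$, choose a vector space decomposition $P=C\oplus W$, with projections
$\pi_C$ and $\pi_W$. Taking graphs identifies $\mathrm{Hom}_k(C,W)$ with an open
neighborhood of $C$ in $\mathcal{G}r(r,P)$. The space $a(t)(C)$ lies in the graph of
$\gamma$ precisely when
$$(\pi_W-\gamma\circ\pi_C)\circ a(t)|_C=0 .$$
For $t_0=1$ this is a system of linear equations in $t_1,\dots,t_{\mm}$, with
coefficients polynomial in $\gamma$. At $\gamma=0$ it says that $a(t)\in B$, so its
only solution is $t_1=\cdots=t_{\mm}=0$. We can therefore select $\mm$ of the equations
whose determinant does not vanish at $\gamma=0$. Solving these by Cramer's rule gives a
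morphism $\varphi$ from a neighborhood of $C$ in $Y$ to $\PP^{\mm}_k$ such that
$\varphi\circ\psi$ is the identity near $(1:0:\cdots:0)$. Since $Y$ is irreducible of
dimension $\mm$, it follows that $\psi$ is dominant, and birational with inverse
$\varphi$.
\hfill$\Box$

\medskip

\noindent\textbf{Step 2:} \textit{If $\mm=2$, there is a composition
$\mu:S\to\PP^2_k$ of $N<r^2$ monoidal transformations such that
$\nu=\psi\circ\mu:S\to Y$ is a morphism.}

\medskip

\noindent\textbf{Proof of Step 2:}
After removal of their common factor, the forms of Step 1 span a linear system on
$S_0=\PP^2_k$ of some degree $\delta\le r$ with no fixed component. Its class $H_0$
satisfies $H_0^2=\delta^2$.

Suppose that $\psi$ is given on $S_{i-1}$ by a linear system of class $H_{i-1}$ with no
fixed component. If the system has a base point, let $m_i\ge1$ be the least
multiplicity of a member there, and let $S_i$ be the blow-up of that point. Pull the
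system back and subtract $m_i$ times the exceptional curve. The new system gives the
same rational map and has no fixed component, and its class satisfies
$H_i^2=H_{i-1}^2-m_i^2$.

Two general members have no common component, so $H_i^2\ge0$ for all $i$. The process
therefore stops at a surface $S=S_N$ on which there is no base point. The resulting
morphism $\nu:S\to Y$ is birational, and $H_N$ is the pullback of the hyperplane class.
Thus
$$1\le\deg Y=H_N^2=\delta^2-\sum_{i=1}^Nm_i^2\le r^2-N,$$
which gives $N<r^2$.
\hfill$\Box$

\medskip

\noindent\textbf{Step 3:} \textit{Let $\mu:S\to\PP^2_k$ be a composition of $N$
monoidal transformations. If there is a birational morphism $f:S\to X_n$, then
$n\le N$.}

\medskip

\noindent\textbf{Proof of Step 3:}
Suppose that $n>N$. The Picard ranks of $S$ and $X_n$ are $N+1$ and $2$, so $f$ is a
composition of $N-1$ monoidal transformations. Let $E_1,\dots,E_{N-1}$ be as in (F1).
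For $i<N$, let $F_i$ be the fiber of $X_n$ through the point $f(E_i)$; these fibers
need not be distinct. After the first $i-1$ blow-ups, the total transform of $F_i$
passes through the center of the $i$-th. Hence $f^*F_i-E_i$ is effective.

Since $\mu$ contracts only finitely many curves, we can choose distinct fibers
$F_N,\dots,F_{n+2}$ whose proper transforms on $S$ are not contracted by $\mu$. There
are $n+3-N\ge4$ of them. By (F1) and (F3),
$$-K_S\ \sim\ 2f^*\sigma+\sum_{i=1}^{N-1}(f^*F_i-E_i)+\sum_{i=N}^{n+2}f^*F_i .$$
The right side is effective and $\mu_*K_S=K_{\PP^2_k}$, so its push-forward under $\mu$
is a plane cubic. The last sum contributes at least four distinct components to this
cubic, which is impossible.
\hfill$\Box$

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Step 1, $Y$ is rational, so $X$ is on the list in (F2). By (F4), the morphism $\nu$
of Step 2 factors through $Y^\dagger$. This gives birational morphisms
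$S\to Y^\dagger\to X$. By (F1),
\begin{equation}
\label{eq:rank}
\mathrm{rank}\,\mathrm{Pic}(Y^\dagger)\le\mathrm{rank}\,\mathrm{Pic}(S)=N+1\le r^2,
\end{equation}
and so $\rho$ contracts at most $N<r^2$ curves. If $X=X_n$, then $n\le N<r^2$ by
Step~3.
\end{proof}

\begin{Remark}
\label{rem:planes}
After Step 1, we used only that $Y$ is a projective surface parametrized birationally
by ternary forms of degree $r$. Now let $T$ be simple and $\mm\ge2$. In \cite{BCH} the
orbit is identified with $\mathbb{A}^{\mm}_k$ by an isomorphism of the form
$(t_i)\mapsto(\mathrm{id}_P+\sum t_ia_i)(C)$. On any affine plane
$Z\subseteq\mathbb{A}^{\mm}_k$, the Pl\"ucker coordinates are then polynomials of degree
at most $r$ in two affine coordinates. Homogenizing them shows that Theorem
\ref{thm:main} holds, with the same bounds, for the closure of $Z$ in $\grass$. This
recovers \cite[Rem.~3.3]{BCH}.
\end{Remark}

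\section{Bounding Euler characteristics}
\label{sec:euler}

Fix a prime $\ell$ different from the characteristic of $k$. As in \cite{BCH}, we put
$\chi(V)=\sum_i(-1)^i\dim H^i_c(V,\mathbb{Q}_\ell)$. The long exact sequence for a
closed subset and its complement shows that $\chi$ is additive.

\begin{proof}[Proof of Corollary \ref{cor:Euler}]
(a) Since $T$ is simple, $\Aut$ is the product of the scalars and a connected unipotent
group, and the orbit $O=\Aut.C$ is isomorphic to $\mathbb{A}^2_k$
\cite[Prop.~2.9]{HZ1}. Let $u$ be the number of irreducible curves in $\Delta=Y-O$.
The groups $H^i_c(O,\mathbb{Q}_\ell)$ vanish for $i\ne4$, so
$H^0(\Delta,\mathbb{Q}_\ell)\cong H^0(Y,\mathbb{Q}_\ell)$ has dimension $1$. Moreover
$H^2(\Delta,\mathbb{Q}_\ell)$ has dimension $u$, and the higher groups vanish. Therefore
$$\chi(Y)=1+\chi(\Delta)\le u+2 .$$
By (F4) we may regard $O$ as open in $Y^\dagger$, where its complement contains at
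least $u$ irreducible curves. Their classes in $\mathrm{Pic}(Y^\dagger)$ are linearly
independent, because a rational function with no zeros or poles on $\mathbb{A}^2_k$ is
constant. Hence $u\le r^2$ by (\ref{eq:rank}).

(b) We may assume that $\mm\ge1$. Put $D=r^{\mm}$. By Step 1, the linear span of $Y$ is
a projective space $\PP^h_k$ with $h<\binom{\mm+r}{r}$. A general linear subspace of
codimension $\mm$ meets $Y$ in $\deg Y$ distinct points, all lying in an open set over
which $\psi$ is an isomorphism. These points give isolated common zeros of $\mm$ forms
of degree $r$ on $\PP^{\mm}_k$. By B\'ezout's inequality, $\deg Y\le D$.

If $x\in\PP^h_k-Y$, a general linear projection to $\PP^{\mm+1}_k$ maps $Y$ onto a
hypersurface of degree at most $D$ which misses the image of $x$. Thus $Y$ is the
common zero set of the forms of degree $D$ which vanish on it. These forms are spanned
by $s=\binom{h+D}{h}$ elements. Katz \cite{Katz} proved that, over any algebraically
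closed field, a closed subset of $\mathbb{A}^j$ defined by $s$ polynomials of degree at
most $D$ has compactly supported $\ell$-adic Betti numbers with sum at most
$6\cdot2^s(sD+3)^{j+1}$ (see \cite{WZ} for improvements). Intersecting $Y$ with the
cells of $\PP^h_k=\mathbb{A}^h_k\sqcup\cdots\sqcup\mathbb{A}^0_k$, we obtain
$$|\chi(Y)|\le6\,(h+1)\,2^s(sD+3)^{h+1}.$$
Here $h$, $D$ and $s$ are bounded in terms of $r$ and $\mm$.
\end{proof}

\section{An example}
\label{sec:example}

The following example shows that the bounds for the number of monoidal transformations
and for the Euler characteristic must depend on $r$, even for simple $T$. The surfaces
which appear are closures of linear spaces in products of lines, a class of varieties
studied in \cite{AB}.

\begin{Example}
\label{ex:lines}
Let $r\ge3$, and let $\lambda_1,\dots,\lambda_r\in k$ be distinct. Let $Q$ be the quiver
with two loops $\omega_1,\omega_2$ at a vertex $1$ and arrows $\alpha_1,\dots,\alpha_r$
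from $1$ to a second vertex. Put $\Lambda=kQ/I$, where $I$ is generated by all products
of two loops and by the elements $\alpha_i\omega_2-\lambda_i\alpha_i\omega_1$. Take
$P=\Lambda e_1$ and $C=k\alpha_1+\cdots+k\alpha_r$. Endomorphisms of $P$ are right
multiplications by elements of $e_1\Lambda e_1$, and
$$\psi(t)=C(t_0e_1+t_1\omega_1+t_2\omega_2)
=\bigoplus_{i=1}^rk\bigl(t_0\alpha_i+(t_1+\lambda_it_2)\alpha_i\omega_1\bigr).$$
So $Y$ lies in $(\PP^1_k)^r$, and the $i$-th component of $\psi$ is the projection from
the point $p_i=(0:-\lambda_i:1)$. The blow-up $S$ of $p_1,\dots,p_r$ resolves $\psi$.
The only curve on $S$ contracted by all $r$ projections is the proper transform of the
line $t_0=0$. Its self-intersection is $1-r\ne-1$, so $S=Y^\dagger$ by (F1) and (F4).
Thus $Y^\dagger$ has Picard rank $r+1$, and every $\rho$ as in Theorem \ref{thm:main}
contracts at least $r-1$ curves.

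The boundary $Y-\Aut.C$ consists of the images of the exceptional curves, which are $r$
projective lines meeting in one common point. Hence $\chi(Y)=r+2$. In particular, the
boundary can have arbitrarily many components, which answers the second of the
concluding questions of \cite{BCH}.
\end{Example}

\begin{Remark}
\label{rem:linear}
The linear growth in Example \ref{ex:lines} is the largest possible, because the group
action improves the bound in Step 2 to $N\le3r$. Indeed, $\Aut$ has Lie algebra $A$ and
acts on the normalization of $Y$. The elements $a_1,a_2$ of Step 1 thus define vector
fields on the smooth locus of the normalization. They are independent at $C$, since
$\psi$ has a left inverse near $(1:0:0)$. Their wedge product is a non-zero rational
section of $\mathcal{O}_S(-K_S)$, with poles only along curves contracted by $\nu$. The
class $H_N$ has degree zero on those curves and non-negative degree on all others.
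Therefore
$$0\le-K_S\cdot H_N=3\delta-\sum_{i=1}^Nm_i\le3r-N .$$
It follows that in Theorem \ref{thm:main} both $n$ and the number of contracted curves
are at most $3r$.
\end{Remark}

\begin{ConQuestion}
For $\mm=2$ and fixed $r\ge3$, the largest possible Picard rank of $Y^\dagger$ lies
between $r+1$ and $3r+1$. What is its exact value?
\end{ConQuestion}

\end{document}
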